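\documentclass[12pt]{article}

\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{cite}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Berg}{\mu_k^{\mathrm{Berg}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Localization of the Bergman kernel \\ from Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
\textbf{Abstract.}
We give a short proof of Finski's theorem that the Bergman kernels of the powers of a big line bundle concentrate along the diagonal.
It consists of one application of Bessel's inequality and a dimension count, and uses no pluripotential theory.
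The same argument removes the hypothesis on the measure and yields the optimal rate of concentration, with a constant independent of the measure and of the metric.

\tableofcontents

\section{Introduction}\label{sect_intro}

The purpose of this note is to show that the localization of the Bergman kernel follows from an elementary Hilbert space inequality.

Let $X$ be a compact connected complex manifold of dimension $n \geq 1$, and let $L$ be a \textit{big} line bundle on it: there is $c > 0$ such that $n_k := \dim H^0(X, L^{\otimes k}) \geq c k^n$ for all large $k$.
A continuous Hermitian metric $h^L$ on $L$ and a finite Borel measure $\mu$ on $X$ determine the Hilbert space $L^2(\mu, L^{\otimes k})$.
Choose holomorphic sections $s_1, \ldots, s_r$ forming an orthonormal basis of the image of $H^0(X, L^{\otimes k})$ in this space.
The \textit{Bergman kernel}
\begin{equation}\label{eq_kernel}
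	B_k(x, y) := \sum_{i = 1}^{r} s_i(x) \cdot s_i(y)^* \in L_x^{\otimes k} \otimes (L_y^{\otimes k})^*
\end{equation}
represents the orthogonal projection onto that image, so up to a $\mu \otimes \mu$-null set it does not depend on the choices made.
For large $k$, we consider the measure
\begin{equation}\label{eq_measure}
	\Berg := \frac{1}{n_k} |B_k(x, y)|^2 \, d\mu(x) \, d\mu(y)
\end{equation}
on $X \times X$. Here and below, pointwise norms are those induced by the given metrics.
The mass of $\Berg$ is $r / n_k \leq 1$.
If $\mu$ \textit{does not give full mass to pluripolar subsets}, i.e.\ no pluripolar $E \subset X$ has $\mu(E) = \mu(X)$, then non-zero holomorphic sections have non-zero norm.
In that case $r = n_k$, and $\Berg$ is a probability measure.

The following statement is the main result of \cite{Finski}.

\begin{thm}[{Finski \cite[Theorem 1.1]{Finski}}]\label{thm_main}
	Suppose that $\mu$ does not give full mass to pluripolar subsets.
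	Then for every compact set $K \subset X \times X$ disjoint from the diagonal,
	\begin{equation}
		\lim_{k \to \infty} \Berg(K) = 0.
	\end{equation}
\end{thm}

\begin{rem}
	Several special cases were known earlier.
	For volume forms and positively curved metrics, much finer estimates are due to Dai-Liu-Ma \cite{DaiLiuMa} and Ma-Marinescu \cite{MaMarOff}.
	Berman \cite{Berman} treated volume forms and arbitrary smooth metrics, and Berman-Ortega-Cerd\`a \cite{BermanOrtega} treated measures on real algebraic varieties.
	For measures on the real line one can use the Christoffel-Darboux formula, see for instance Breuer-Duits \cite[Proposition 4.4]{BreuerDuits}.
	In the Bernstein-Markov case, a shorter argument \cite{FinskiBM}, \cite[\S 2.2]{Finski} starts from the diagonal asymptotics of Berman-Boucksom-Witt Nystr\"om \cite{BBWN}.
	For the general case, we know of no proof other than that of \cite{Finski}.
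\end{rem}

We obtain Theorem \ref{thm_main} by proving a stronger statement directly.
Fix a Riemannian metric on $X$ and denote its distance function by $d$.

\begin{thm}\label{thm_moment}
	There is $C > 0$, depending only on $X$, $L$ and $d$, such that for every finite Borel measure $\mu$, every continuous metric $h^L$ and every $k \geq 1$,
	\begin{equation}\label{eq_moment}
		\iint d(x, y)^2 \, |B_k(x, y)|^2 \, d\mu(x) \, d\mu(y) \leq C k^{n - 1}.
	\end{equation}
\end{thm}

\begin{rem}
	In particular, $\Berg(K) = O(1/k)$ in Theorem \ref{thm_main}, and no assumption about pluripolar sets is needed.
	This rate is optimal, see Section \ref{sect_sharp}.
	As $C$ is uniform, both $\mu$ and $h^L$ may vary with $k$ in an arbitrary way; compare \cite[\S 4.3]{Finski}.
\end{rem}

Let us compare the two proofs.
The one in \cite{Finski} has three stages.
First, a Hilbert-Schmidt estimate for the commutator of the Bergman projection with a meromorphic function $s/s'$, where $s, s' \in H^0(X, L^{\otimes k_0})$, gives a bound by a multiple of $n_k - n_{k - k_0}$.
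This requires $\mu$ to be supported away from the poles.
Second, $\mu$ is truncated near a subvariety, and the two kernels are compared by an inequality of Lubinsky \cite{Lubinsky}.
Third, to control the truncation, one proves that little mass accumulates near subvarieties.
This last stage uses partial Bergman kernels, compactness of quasi-plurisubharmonic functions, envelopes with prescribed Lelong numbers and continuity of the volume.

We keep the idea of bounding the off-diagonal mass by a difference of dimensions.
It comes from \cite[Theorem 2.8]{Finski}, which builds on \cite[Theorem 17]{BermanOrtega} and is related to Simon \cite{Simon}.
The new point is to use all the homogeneous coordinates $z_j$ of a projective embedding at once, in place of a ratio of sections of $L^{\otimes k_0}$.
The identity $\sum |z_j|^2 = 1$ shows that $B_k(x, y) \sum \overline{z_j(x)} z_j(y)$ reproduces the sections of $L^{\otimes k} \otimes \mathscr{O}(-1)$, and Bessel's inequality then gives the estimate.
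No poles occur, so the second and third stages disappear, and no commutator has to be computed.
(The products $\overline{z_i} z_j$ are familiar test functions in eigenvalue estimates, see Bourguignon-Li-Yau \cite{BLY}.)

Besides the theorems of Bertini and Hartogs, we quote two classical facts, neither of which involves a measure or a kernel.
They are Siegel's bound on the number of sections and, only when $X$ is not projective, Moishezon's theorem.
Both are stated in Section \ref{sect_reduction}.

The note is organized as follows.
Section \ref{sect_local} contains the complete proof of Theorems \ref{thm_main} and \ref{thm_moment}.
In Section \ref{sect_appl}, we recover two applications from \cite{Finski}, now with rates: the description of the limit of $\Berg$, and the asymptotic multiplicativity of Toeplitz operators.

\section{Localization along the diagonal}\label{sect_local}

In this section we prove Theorems \ref{thm_main} and \ref{thm_moment}.
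Section \ref{sect_ineq} establishes an inequality for a single line bundle on a projective manifold, and Section \ref{sect_reduction} applies it to the powers of $L$.
Section \ref{sect_sharp}, which is not needed for the proof, discusses sharpness.

\subsection{An inequality on projective manifolds}\label{sect_ineq}

Let $Y \subset \mathbb{P}^N$ be a connected projective manifold of positive dimension.
We equip $\mathscr{O}(1)$ with the Fubini-Study metric, so that the homogeneous coordinates $z_0, \ldots, z_N$, viewed as sections of $\mathscr{O}(1)$, satisfy $\sum_j |z_j|^2 = 1$.
The \textit{chordal distance} $\delta$ between $x, y \in Y$ is given by
\begin{equation}\label{eq_chordal}
	\delta(x, y)^2 := 1 - |\langle \hat{x}, \hat{y} \rangle|^2,
\end{equation}
where $\hat{x}, \hat{y} \in \comp^{N + 1}$ are unit vectors representing $x$ and $y$.
By Bertini's theorem, we can fix a linear form $\sigma$ in the $z_j$ whose divisor $D$ on $Y$ is smooth.

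\begin{prop}\label{prop_key}
	Let $F$ be a holomorphic line bundle on $Y$ with a continuous Hermitian metric, and let $\nu$ be a finite Borel measure on $Y$.
	Then the Bergman kernel $B$ of $H^0(Y, F)$ in $L^2(\nu, F)$, defined as in (\ref{eq_kernel}), satisfies
	\begin{equation}\label{eq_key}
		\iint \delta(x, y)^2 \, |B(x, y)|^2 \, d\nu(x) \, d\nu(y) \leq \dim H^0(D, F|_D).
	\end{equation}
\end{prop}

\begin{proof}
	Cutting $Y$ into finitely many Borel pieces over which the bundles are trivial, we choose Borel frames of unit length for $F$ and $\mathscr{O}(1)$, and hence for $F(-1) := F \otimes \mathscr{O}(-1)$.
	Holomorphic sections thereby become bounded Borel functions, and $(z_0(x), \ldots, z_N(x))$ is a unit vector representing $x$.
	Let $V$ and $W$ be the images in $L^2(\nu)$ of $H^0(Y, F)$ and $H^0(Y, F(-1))$.
	Put
	\begin{equation}\label{eq_q}
		Q(x, y) := B(x, y) \sum_{j = 0}^{N} \overline{z_j(x)} \, z_j(y),
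		\quad \text{so that} \quad
		|Q|^2 = (1 - \delta^2) \, |B|^2.
	\end{equation}

	If $u \in W$, then $z_j u \in V$ for every $j$.
	Since $B$ reproduces $V$, for $\nu$-almost every $x$ we have
	\begin{equation}\label{eq_reproduce}
		\int Q(x, y) \, u(y) \, d\nu(y) = \sum_{j = 0}^{N} \overline{z_j(x)} \, z_j(x) \, u(x) = u(x).
	\end{equation}
	Let $(u_i)$ be an orthonormal basis of $W$.
	By (\ref{eq_reproduce}), the numbers $u_i(x)$ are the scalar products of the $u_i$ with $\overline{Q(x, \cdot)}$.
	Bessel's inequality therefore gives, for $\nu$-almost every $x$,
	\begin{equation}\label{eq_bessel}
		\sum_i |u_i(x)|^2 \leq \int |Q(x, y)|^2 \, d\nu(y).
	\end{equation}
	Integrating in $x$, we get $\dim W \leq \iint |Q|^2 \, d\nu \, d\nu$.
	On the other hand, $\iint |B|^2 \, d\nu \, d\nu = \dim V$ by orthonormality.
	Subtracting and using (\ref{eq_q}), we obtain
	\begin{equation}\label{eq_diff}
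		\iint \delta^2 \, |B|^2 \, d\nu \, d\nu \leq \dim V - \dim W.
	\end{equation}

	Finally, the surjection $H^0(Y, F) \to V / \sigma W$ vanishes on $\sigma \cdot H^0(Y, F(-1))$, which is the kernel of the restriction map $H^0(Y, F) \to H^0(D, F|_D)$.
	Hence
	\[
		\dim V - \dim W \leq \dim (V / \sigma W) \leq \dim H^0(D, F|_D). \qedhere
	\]
\end{proof}

\subsection{Passage to big line bundles}\label{sect_reduction}

We now apply Proposition \ref{prop_key} on a projective model of $X$, using the following two classical results.

\medskip
\noindent
\textbf{Moishezon's theorem} (\cite{Moishezon}; see \cite[Theorems 2.2.15 and 2.2.16]{MaMar}).
\textit{If a compact connected complex manifold $X$ carries a big line bundle, then there is a map $\pi : Y \to X$, composed of finitely many blow-ups with smooth centers, such that $Y$ is a projective manifold.}

\medskip
\noindent
\textbf{Siegel's bound} (see \cite[\S 2.2]{MaMar}).
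\textit{For a holomorphic line bundle $G$ on a compact complex manifold $Z$ of dimension $m$, there is $C > 0$ such that $\dim H^0(Z, G^{\otimes k}) \leq C k^m$ for all $k \geq 1$.}

\begin{proof}[Proof of Theorem \ref{thm_moment}]
	Take $\pi : Y \to X$ as in Moishezon's theorem; if $X$ is projective, take the identity.
	Fix an embedding $Y \subset \mathbb{P}^N$, and let $\delta$ and $D$ be as in Section \ref{sect_ineq}.
	The chordal distance is comparable to the Fubini-Study distance of $\mathbb{P}^N$, and hence to any Riemannian distance on the compact submanifold $Y$.
	As $\pi$ is smooth, there is $C_1 > 0$ such that
	\begin{equation}\label{eq_lip}
		d(\pi(x), \pi(y)) \leq C_1 \, \delta(x, y) \quad \text{for all } x, y \in Y.
	\end{equation}
	None of these choices involves $\mu$, $h^L$ or $k$.

	Next we lift the measure, as is also done in \cite[\S 3.2]{Finski}.
	A blow-up is an isomorphism away from its center and a locally trivial bundle over the center, so it has a Borel right inverse.
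	Composing these, we get a Borel map $\tau : X \to Y$ with $\pi \circ \tau = \mathrm{id}$.
	The measure $\nu := \tau_* \mu$ satisfies $\pi_* \nu = \mu$.

	Let $F := \pi^* L^{\otimes k}$, with the pulled-back metric.
	The map $\pi$ is an isomorphism over the complement of an analytic subset of codimension at least two in $X$.
	By Hartogs' extension theorem, $\pi^* : H^0(X, L^{\otimes k}) \to H^0(Y, F)$ is thus bijective.
	It preserves $L^2$-products because $\pi_* \nu = \mu$.
	The Bergman kernel of $F$ and $\nu$ is therefore $B(x, y) = B_k(\pi(x), \pi(y))$.
	Using (\ref{eq_lip}), Proposition \ref{prop_key}, and Siegel's bound on the $(n-1)$-dimensional manifold $D$, we conclude that
	\begin{align*}
		\iint_{X \times X} d(x, y)^2 \, |B_k(x, y)|^2 \, d\mu \, d\mu
		&= \iint_{Y \times Y} d(\pi(x), \pi(y))^2 \, |B(x, y)|^2 \, d\nu \, d\nu
		\\
		&\leq C_1^2 \, \dim H^0 \big( D, (\pi^* L|_D)^{\otimes k} \big)
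		\leq C k^{n - 1}. \qedhere
	\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
	By compactness, there is $\epsilon > 0$ such that $d(x, y) \geq \epsilon$ on $K$.
	For large $k$, (\ref{eq_moment}) and the bigness of $L$ give
	\[
		\Berg(K) \leq \frac{C k^{n - 1}}{\epsilon^2 \, n_k} \leq \frac{C}{c \, \epsilon^2 \, k}. \qedhere
	\]
\end{proof}

\subsection{Sharpness of the estimates}\label{sect_sharp}

Two examples show that little is lost in the above argument.

\medskip
\noindent
\textbf{Example 1.}
Take $Y = \mathbb{P}^n$ and $F = \mathscr{O}(k)$, with the Fubini-Study metric and the Fubini-Study probability measure.
Here $n_k = \binom{n + k}{n}$ and $|B|^2 = n_k^2 (1 - \delta^2)^k$.
Since $\iint |B|^2 \, d\nu \, d\nu = n_k$, we have $\iint (1 - \delta^2)^k \, d\nu \, d\nu = 1 / n_k$ for every $k$.
The two sides of (\ref{eq_key}) are then
\[
	n_k - \frac{n_k^2}{n_{k + 1}} = \frac{n \cdot n_k}{n + k + 1}
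	\qquad \text{and} \qquad
	n_k - n_{k - 1} = \frac{n \cdot n_k}{n + k}.
\]
Their ratio tends to $1$.
In particular, the exponent $n - 1$ in (\ref{eq_moment}) is optimal in every dimension.

\medskip
\noindent
\textbf{Example 2.}
Let $\mu$ be a finite measure on $\comp$ with infinite compact support, and let $p_0, p_1, \ldots$ be its orthonormal polynomials.
We apply Proposition \ref{prop_key} to $Y = \mathbb{P}^1$ and $F = \mathscr{O}(k)$, with a metric for which the standard frame over $\comp$ has length one on the support of $\mu$.
As $D$ is a single point, we get
\[
	\iint \frac{|x - y|^2}{(1 + |x|^2)(1 + |y|^2)} \, \Big| \sum_{i = 0}^{k} p_i(x) \overline{p_i(y)} \Big|^2 d\mu(x) \, d\mu(y) \leq 1.
\]
This is the bound of \cite[Remark 1.2]{Finski}, with a universal constant.
For the Lebesgue measure on the unit circle and $K$ a product of two disjoint closed arcs, $\Berg(K)$ is of exact order $1/k$, see \cite[\S 2.1, Example 1]{Finski}.
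So the rate we obtained in Theorem \ref{thm_main} cannot be improved.

\section{Applications to Bergman measures and Toeplitz operators}\label{sect_appl}

This section records two consequences of Theorem \ref{thm_moment}.
Their qualitative forms, and the idea of deducing them from localization, are due to \cite{Finski}.
Throughout, $k$ is large enough that $n_k \geq c k^n$, and $C$ is the constant from (\ref{eq_moment}).

\subsection{The limit of the Bergman measures}

The first marginal of $\Berg$ is the diagonal Bergman measure $\mu_k^{\Delta} := \frac{1}{n_k} B_k(x, x) \, d\mu(x)$.
We write $\Delta : X \to X \times X$ for the diagonal map.

\begin{cor}\label{cor_limit}
	Let $\phi : X \times X \to \real$ be continuous and $\ell$-Lipschitz in the second variable. Then
	\[
		\Big| \int \phi \, d\Berg - \int \phi(x, x) \, d\mu_k^{\Delta}(x) \Big| \leq \ell \, \sqrt{\frac{C}{c k}}.
	\]
	Consequently, if $\mu_k^{\Delta}$ converges weakly to a measure $\eta$, then $\Berg$ converges weakly to $\Delta_* \eta$.
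\end{cor}

\begin{proof}
	The left-hand side is at most $\ell \int d(x, y) \, d\Berg$.
	As $\Berg$ has mass at most one, the bound follows from the Cauchy-Schwarz inequality and (\ref{eq_moment}).
	The last assertion follows because Lipschitz functions are dense among continuous ones.
\end{proof}

For a Bernstein-Markov measure with non-pluripolar support, $\mu_k^{\Delta}$ converges weakly to the equilibrium measure by \cite[Theorem B]{BBWN}.
Corollary \ref{cor_limit} then gives \cite[Theorem 1.3]{Finski}, which answered a question of Zelditch.

\subsection{Products of Toeplitz operators}

Assume here that $H^0(X, L^{\otimes k})$ injects into $L^2(\mu, L^{\otimes k})$, and let $P_k$ be the orthogonal projection onto it.
For a continuous $f : X \to \real$, the Toeplitz operator $T_k(f)$ acts on $H^0(X, L^{\otimes k})$ by $s \mapsto P_k(f s)$.
We use the normalized Schatten norms $\| A \|_p := (\frac{1}{n_k} \Tr |A|^p)^{1/p}$.

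\begin{cor}\label{cor_toeplitz}
	For Lipschitz functions $f, g : X \to \real$, we have
	\begin{equation}\label{eq_toeplitz}
		\| T_k(f) T_k(g) - T_k(f g) \|_1 \leq \frac{C}{2 c k} \Lip(f) \Lip(g).
	\end{equation}
	For continuous $f, g$ and $p \in [1, +\infty[$, we have $\| T_k(f) T_k(g) - T_k(f g) \|_p \to 0$ as $k \to \infty$.
\end{cor}

\begin{proof}
	Define the Hankel operator $H_f : H^0(X, L^{\otimes k}) \to L^2(\mu, L^{\otimes k})$ by $H_f s := (1 - P_k)(f s)$.
	Then $T_k(f g) - T_k(f) T_k(g) = H_f^* H_g$.
	Taking $g = f$ and using the symmetry of $|B_k|^2$, we find the Hilbert-Schmidt norm of $H_f$:
	\[
		\| H_f \|_{\mathrm{HS}}^2
		= \Tr T_k(f^2) - \Tr T_k(f)^2
		= \frac{1}{2} \iint (f(x) - f(y))^2 \, |B_k(x, y)|^2 \, d\mu(x) \, d\mu(y).
	\]
	By (\ref{eq_moment}), this is at most $\frac{1}{2} C \Lip(f)^2 k^{n - 1}$.
	The inequality $\Tr |H_f^* H_g| \leq \| H_f \|_{\mathrm{HS}} \| H_g \|_{\mathrm{HS}}$ now gives (\ref{eq_toeplitz}).

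	The operator norm satisfies $\| T_k(f) \| \leq \sup |f|$, so the second assertion for $p = 1$ follows by uniform approximation.
	For general $p$, use $\| A \|_p^p \leq \| A \|^{p - 1} \| A \|_1$.
\end{proof}

The second assertion recovers \cite[Theorem 1.7]{Finski}.
The first shows in addition that, for Lipschitz symbols, the rescaled commutators $k [T_k(f), T_k(g)]$ are bounded in the norm $\| \cdot \|_1$, uniformly in $\mu$ and $h^L$.

\end{document}
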